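# Critical coupling of resonant Bose-Fermi mixtures at large mass ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coupling $g_c=(k_Fa)^{-1}$ at which dilute heavy bosons in a Fermi sea lose their condensate, namely the polaron-molecule transition. The $T$-matrix approximation predicts that $g_c$ grows logarithmically with the mass ratio, whereas other approximations find that it vanishes. Assuming the usual first-order transition, and keeping any number of particle-hole pairs, we derive
$$g_c=\frac{9+w}{3\pi}\,\frac{m_F}{m_B}\ln\frac{m_B}{m_F}+O\!\left(\frac{m_F}{m_B}\right),$$
where $w$ is a universal number with $0<w\le1$. The derivation combines a controlled expansion in the mass ratio with an exact inequality between the boson and molecule propagators of the low-energy theory. The term $w$ comes from a recoil-induced $p$-wave phase shift, which the recent mass-gap theory omits. In two dimensions this term vanishes and we obtain the leading coefficient exactly.

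## I. INTRODUCTION

Ultracold mixtures allow the mass ratio of two species to be chosen independently of their interaction. The passage from a boson condensate to a Fermi gas of molecules has been observed in a resonant Bose-Fermi mixture [1], and cesium impurities in a lithium Fermi sea have brought experiments to a mass ratio of about 22 [2].

For a broad resonance, the disappearance of the condensate was studied in Refs. [3,4]. At vanishing boson density it coincides with the polaron-molecule transition [5,6], and the condensate fraction becomes the polaron weight [7]. Fratini and Pieri [8] examined the dependence on the masses within the $T$-matrix approximation. For one heavy boson they obtained, in the units used below,
$$g_c\simeq\frac2\pi\left(\ln\frac{4m_B}{m_F}-2\right).\tag{1}$$
A variational molecule dressed by one particle-hole pair gives instead $g_c\to0$ [6]. They therefore left open whether the growth in Eq. (1) is an artifact. No truncation in the number of pairs can decide this, because the number of pairs diverges with the mass.

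More recently, the mass-gap theory of Chen *et al.* [9], which builds on Ref. [10], has treated the recoil at the mean-field level. It also gives $g_c\to0$, but neglects a residual interaction of the same order as the gap. Diagrammatic Monte Carlo has reached a mass ratio of 128 for the polaron energy and weight at unitarity [11]. In two dimensions, matrix-product-state calculations place the transition systematically above the mass-gap prediction [12]. To our knowledge, no controlled asymptotic law for $g_c$ has been available.

Here we derive this law. We use the description of a heavy particle by a fermion determinant along its path [13,14]. The special role of the phase shift $\pi/2$, beyond which a hopping particle carries a fermion along, is known from quantum diffusion in metals [15]. Our comparison of propagators path by path follows the idea of Weingarten's mass inequalities [16], and our use of zero modes follows Banks and Casher [17].

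Section II defines the problem and reduces it to a low-energy Hamiltonian. Section III gives exact results for that Hamiltonian. Section IV applies them to the contact interaction, and Sec. V contains our conclusions. The derivations are given in three appendices.

## II. FORMALISM

We consider one boson, with position $\mathbf R$ and momentum $\mathbf P_B$, in a Fermi sea at zero temperature. With $\hbar=1$, the grand-canonical Hamiltonian is
$$H=\frac{\mathbf P_B^2}{2m_B}+\sum_{\mathbf k}\xi_kc^\dagger_{\mathbf k}c_{\mathbf k}+v_0\,\psi^\dagger(\mathbf R)\psi(\mathbf R),\qquad \frac1{v_0}=\frac{m_r}{2\pi a}-\int\!\frac{d\mathbf k}{(2\pi)^3}\frac{2m_r}{k^2}.\tag{2}$$
Here $\xi_k=k^2/2m_F-E_F$, $m_r$ is the reduced mass, and $k_F=\sqrt{2m_FE_F}$. We write
$$g=\frac1{k_Fa},\qquad\gamma=\frac{m_F}{m_B},\qquad L=\ln\frac1\gamma,\qquad E_R=\frac{k_F^2}{2m_B}=\gamma E_F .$$
The coupling of Ref. [8] equals $2^{1/3}g$, because of a different definition of $k_F$.

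Let $G_B(\mathbf P,\beta)$ be the expectation value of $e^{-\beta H}$ for a boson of momentum $\mathbf P$ added to the undisturbed Fermi sea. Let $G_M(\mathbf P,\beta)$ be the same quantity for a boson-fermion pair. If $E_0$ is the bottom of the spectrum, the ground-state weights are
$$Z_{B,M}(\mathbf P)=\lim_{\beta\to\infty}e^{\beta E_0}\,G_{B,M}(\mathbf P,\beta).\tag{3}$$
The polaron phase has $Z_B>0$ and the molecular phase has $Z_M>0$.

We make one physical assumption, which is the standard picture of this transition [5,6,8,9,12].

**Assumption A.** The two phases are separated by a first-order crossing of the polaron and molecule levels. This remains true as $\gamma\to0$, with energies measured in units of $E_R$.

### A. The heavy-boson limit

For $\gamma\ll1$ the transition involves only fermions with energies of order $E_R$ from the Fermi level. We describe them by modes $c(\xi,\hat{\mathbf k})$ of energy $\xi\in[-W,W]$ and momentum $k_F\hat{\mathbf k}$, normalized with the measure $d\xi\,d\hat{\mathbf k}/4\pi$. The $s$-wave and $p$-wave fields at the boson are
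$$\psi_j=\int\! d\xi\!\int\!\frac{d\hat{\mathbf k}}{4\pi}\,u_j\,c(\xi,\hat{\mathbf k}),\qquad u_0=e^{ik_F\hat{\mathbf k}\cdot\mathbf R},\qquad u_\alpha=i\sqrt3\,\hat k_\alpha u_0,\tag{4}$$
with $\alpha=1,2,3$. We add a fermionic level $d$, which is occupied when the boson is bound in a molecule, and define
$$H_*=\frac{\mathbf P_B^2}{2m_B}+\int\!\xi:\!c^\dagger c\!:-\,\Gamma h\left(d^\dagger d-\tfrac12\right)+\sqrt{\frac\Gamma\pi}\left(d^\dagger\psi_0+\psi_0^\dagger d\right)-\frac t\pi\sum_\alpha:\!\psi_\alpha^\dagger\psi_\alpha\!:.\tag{5}$$
Normal ordering refers to the Fermi sea. The propagators $G_B$ and $G_M$ now start from the Fermi sea with $d$ empty and occupied, respectively.

For a fixed boson, the phase shifts of $H_*$ at the Fermi level are given by $\cot\delta_0=-h$, with $0<\delta_0<\pi$, and by $\tan\delta_1=t$. The contact interaction has $\cot\delta=-g$. We take $W$ and $\Gamma$ of order $E_F$, so that they act only as cutoffs.

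Appendix A shows that $H$ and $H_*$ have the same polaron-molecule splitting, up to $O(\gamma E_R)$, once $h$ and $t$ are matched. For $g=O(\gamma L)$ the matching conditions are
$$h=g-\frac3\pi\gamma L+O(\gamma),\qquad t=\frac1{3\pi}\gamma L+O(\gamma).\tag{6}$$
At fixed $g$ one has $h=g+O(\gamma L)$ and $t=O(\gamma L)$. The Hamiltonian $H_*$ retains the full recoil, which is not a small perturbation at the scale $E_R$.

## III. RESULTS FOR THE LOW-ENERGY HAMILTONIAN

### A. Particle-hole symmetry

Consider the unitary transformation
$$c(\xi,\hat{\mathbf k})\to c^\dagger(-\xi,-\hat{\mathbf k}),\qquad d\to-d^\dagger .\tag{7}$$
It preserves the energy and momentum of the free fermions. Since $u_j(-\hat{\mathbf k})=u_j(\hat{\mathbf k})^*$, it sends $\psi_j$ to $\psi_j^\dagger$. It therefore maps $H_*(h,t)$ to $H_*(-h,-t)$ and exchanges the two initial states:
$$G_B(\mathbf P,\beta;h,t)=G_M(\mathbf P,\beta;-h,-t).\tag{8}$$
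At $h=t=0$ the polaron and the molecule are degenerate, with equal weights and equal effective masses.

The $T$-matrix approximation violates this symmetry. Its polaron contains a boson with a particle-hole pair. The image of this component, a molecule with a particle-hole pair, is absent from its molecule.

### B. Phase boundary

Symmetry alone does not exclude other crossings, nor does it locate the transition at $t\ne0$. The following result, proved in Appendix B without Assumption A, addresses both points.

**Theorem.** *Let $m_B,\Gamma,W>0$ and $|t|\le1$. If $h>\max(0,t)$, there is an $s>0$, depending only on $h$ and $t$, such that for all $\mathbf P$ and $\beta$*
$$G_B(\mathbf P,\beta)\le(1+\Gamma\beta)^{-s}\,G_M(0,\beta),\qquad G_M(\mathbf P,\beta)\le G_M(0,\beta).\tag{9}$$
*If $h<\min(0,t)$, the same holds with $B$ and $M$ exchanged.*

Since $e^{\beta E_0}G_{B,M}\le1$, it follows that, at every momentum,
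$$Z_B=0\ \text{ for }h>\max(0,t),\qquad Z_M=0\ \text{ for }h<\min(0,t).\tag{10}$$
Any boundary between the two phases thus lies between $h=0$ and $h=t$.

Under Assumption A the two levels cross with different slopes, so the boundary is differentiable at the origin. By Eq. (8) it is odd in $t$. Hence
$$h_c(t)=w\,t+o(t),\qquad0\le w\le1 .\tag{11}$$
For $W,\Gamma\gg E_R$ the only remaining scale is $E_R$, and $w$ is a pure number. Appendix C expresses $w$ as the integral of a non-negative spectral density. A short-time expansion shows that this density has a nonzero tail, so that $w>0$.

## IV. RESULTS FOR THE CONTACT INTERACTION

### A. Critical coupling

Near the crossing, the splitting changes by an amount of order $E_R$ per unit of $h$. The terms omitted from $H_*$ therefore move the crossing by $O(\gamma)$. Second-order effects of $h$ and $t$ are $O(\gamma^2L^2)$. Inserting Eq. (6) into Eq. (11) gives our main result,
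$$\boxed{\;g_c=\frac{9+w}{3\pi}\,\frac{m_F}{m_B}\ln\frac{m_B}{m_F}+O\!\left(\frac{m_F}{m_B}\right),\qquad0<w\le1 .\;}\tag{12}$$
The coefficient lies between $3/\pi\simeq0.955$ and $10/3\pi\simeq1.061$. Appendix C derives the same coefficient in a second way, directly from the fermion determinant of Eq. (2).

This answers the question of Ref. [8]. The growth in Eq. (1) is an artifact, and the transition approaches unitarity from the side $a>0$. By Eq. (10), the polaron is not the ground state at any fixed $g>0$ once the boson is heavy enough.

In the mass-gap theory [9], the transition occurs when an in-gap level crosses $E_F$. This condition reads
$$\frac{g_c}{1+\gamma}=\frac2\pi\int_0^\infty\!dx\left[\frac{x^2}{1-x^2[1+\gamma\,\mathrm{sgn}(x-1)]}+\frac1{1+\gamma}\right],\tag{13}$$
and its expansion gives $g_c\simeq(\gamma/\pi)[3\ln(4/\gamma)-5]$. That theory therefore has the correct functional form, but it corresponds to $w=0$. It misses the attractive $p$-wave phase shift in Eq. (6), and underestimates the leading coefficient by at most 10%.

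For $m_B/m_F=22$, the leading term of Eq. (12) lies between 0.134 and 0.149, whereas the $T$-matrix curve of Ref. [8] never falls much below 1 in our units. The $O(\gamma)$ term is not negligible at this mass ratio, where $\gamma\simeq0.045$.

### B. Other dimensions and finite resonance width

The theorem holds in $D$ dimensions, with $\sqrt3$ replaced by $\sqrt D$ in Eq. (4). Appendix A gives the recoil-induced phase shifts near $\delta=\pi/2$ as
$$\Delta\delta_0=-\frac D\pi\gamma L,\qquad\delta_1=\frac{D-2}{D\pi}\gamma L .\tag{14}$$

For $D=1$ there is an exact check. An impenetrable boson has $\delta_0-\delta_1=\pi/2$ and stays impenetrable at any mass, so the two shifts must be equal. Equation (14) satisfies this condition, which would fail without the $p$-wave term.

For $D=2$ the $p$-wave logarithm vanishes and $w$ drops out. Using $\cot\delta=\pi^{-1}\ln(E_F/\epsilon_0)+O(\gamma)$, where $\epsilon_0$ is the two-body binding energy, we find
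$$\ln\frac{\epsilon_0}{E_F}\bigg|_c=2\,\frac{m_F}{m_B}\ln\frac{m_B}{m_F}+O\!\left(\frac{m_F}{m_B}\right).\tag{15}$$
The mass-gap expression $2\gamma L/(1-\gamma)$ of Ref. [12] is thus exact in its leading term. The excess over it found numerically in that work must be $O(\gamma)$, with no logarithm.

Finally, Eq. (14) does not depend on the slope of $\delta(k)$, because $\sin^2\delta$ is stationary at $\pi/2$. For a three-dimensional resonance with $k\cot\delta=-1/a-R^*k^2$ and fixed $k_FR^*$, Eq. (12) therefore holds for $(k_Fa)^{-1}+k_FR^*$, with the same $w$.

## V. CONCLUDING REMARKS

We have obtained the large-mass asymptotics of the polaron-molecule transition without truncating the particle-hole dressing. An emergent symmetry fixes the transition at phase shift $\pi/2$. The recoil, together with the curvature of the fermion dispersion, displaces it by the amount given in Eqs. (12) and (15).

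The theorem is proved exactly for $H_*$. The reduction of $H$ to $H_*$ and the strict inequality $w>0$ are asymptotic field-theoretic derivations, without mathematical error bounds. The first-order character of the transition is assumed.

We have not computed the $O(\gamma)$ term or the value of $w$ in three dimensions. Since the path weights of $H_*$ are positive, $w$ can be sampled without a sign problem. Our results also do not cover a finite boson density, where fermion-mediated interactions between the bosons break the symmetry (7).

## APPENDIX A: THE EFFECTIVE PHASE SHIFTS

In the frame of the boson [18], at total momentum $\mathbf P$,
$$H=H_{\rm st}+\frac{(\mathbf P-\mathbf P_F)^2}{2m_B},\qquad\mathbf P_F=\sum_{ab}\mathbf p_{ab}\,c_a^\dagger c_b ,\tag{A1}$$
where $H_{\rm st}$ describes a fixed scatterer. We use its energy-normalized standing waves, so that the interaction is included exactly.

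Let $N(k)\propto k^{D-2}$ be the density of states. Only the $s$ wave $\phi_k$ is distorted. It and the free $p$ waves $\phi_{q\alpha}$ obey
$$\frac{-\nabla^2-k^2}{2m_F}\,\phi_k=\frac{\sin\delta(k)}{\pi\sqrt{N(k)}}\,\delta(\mathbf r),\qquad\partial_{\alpha'}\phi_{q\alpha}(0)=\delta_{\alpha\alpha'}\,q\sqrt{N(q)/D}.$$
The function $\partial_{\alpha'}\phi_{q\alpha}$ is a free wave of momentum $q$. Multiplying the first equation by it and integrating gives, for $q\ne k$,
$$|\mathbf p_{k,q\alpha}|^2=\frac{q^Dk^{2-D}\sin^2\delta(k)}{D\pi^2(\xi_q-\xi_k)^2}.\tag{A2}$$
All other matrix elements between scattering states are diagonal in energy. A two-body bound state, if present, lies at least $E_F$ below the Fermi level and produces no logarithm.

### 1. Power counting

We eliminate the states with $|\xi|>\Lambda$, where $\Lambda$ is a fixed multiple of $E_R$. Near the Fermi level, $\mathbf p_{ab}$ is homogeneous of degree $-1$ in the energies, with corrections in integer powers of $\xi/E_F$. The homogeneous part depends only on $k_F$ and on the phase shifts at the Fermi level, and is common to $H$ and $H_*$. The corrections inside the retained window have relative size $\Lambda/E_F=O(\gamma)$.

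Consider a term generated by the eliminated states at order $n\ge1$ in $1/m_B$ and order $j$ in $\xi/E_F$. Let it multiply an operator of dimension $\Delta$. Here each local fermion bilinear and each factor of energy counts one, while the recoil momentum in units of $k_F$ counts zero. By dimensional analysis, its effect in units of $E_R$ is
$$\int_\Lambda^{E_F}\frac{d\xi}\xi\left(\frac{E_R}\xi\right)^{n+\Delta-1}\left(\frac\xi{E_F}\right)^{j}.\tag{A3}$$

The terms with $j=0$ are the same for $H$ and $H_*$, and $H_*$ resums them. For $j\ge1$, the integral exceeds $O(\gamma)$ in only two cases:

1. $\Delta=0$ and $n\le2$. These terms are a constant and a renormalization of $m_B$. Both are even under (7) and do not move the crossing.
2. $\Delta=n=j=1$. These terms are changes of the phase shifts, of order $\gamma L$.

Repeated insertions of such logarithms are $O(\gamma^2L^2)$. The coefficient of $\gamma L$ therefore follows from first order in $1/m_B$.

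### 2. First-order terms

We project $\mathbf P_F^2/2m_B$ on the subspace where the eliminated levels have their ground-state occupations $n_b$. This gives the recoil energy of the retained states, a constant, and the one-body term
$$\Sigma_{aa'}=\frac1{2m_B}\sum_{|\xi_b|>\Lambda}(1-2n_b)\,\mathbf p_{ab}\cdot\mathbf p_{ba'}.\tag{A4}$$
At the Fermi level this term changes the phase shifts by $-\pi\Sigma_l$. By Eq. (A2), $\Sigma_l=0$ for $l\ge2$, and
$$\Sigma_0=\frac{k_F^{2-D}\sin^2\delta(k_F)}{2\pi^2m_B}\int_{|\xi_q|>\Lambda}\!d\xi_q\,\frac{\mathrm{sgn}\,\xi_q}{\xi_q^2}\,q^D,$$
$$\Sigma_1=\frac{k_F^D}{2\pi^2Dm_B}\int_{|\xi_k|>\Lambda}\!d\xi_k\,\frac{\mathrm{sgn}\,\xi_k}{\xi_k^2}\,k^{2-D}\sin^2\delta(k).\tag{A5}$$

The large-$q$ divergence of $\Sigma_0$ is a two-body effect. For $D=3$ it contributes $-2\gamma q_{\max}/\pi k_F$ to $\delta_0$. This cancels against the opposite term produced by $m_r\simeq m_F(1-\gamma)$ in $v_0$, leaving $O(\gamma)$.

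Near the Fermi level we use $k^\nu\simeq k_F^\nu(1+\nu\xi/2E_F)$, together with $\sin^2\delta=1$ and $\partial_k\sin^2\delta=0$ at $\delta=\pi/2$. The terms in $1/\Lambda$ cancel between particles and holes, and the next terms give
$$\Sigma_0=\frac{D\gamma}{\pi^2}\ln\frac{E_F}\Lambda+O(\gamma),\qquad\Sigma_1=\frac{(2-D)\gamma}{D\pi^2}\ln\frac{E_F}\Lambda+O(\gamma).\tag{A6}$$
For $H_*$ at $h=t=0$, the corresponding terms vanish by symmetry. Since $\ln(E_F/\Lambda)=L+O(1)$, we obtain Eq. (14). With $h\simeq\delta_0-\pi/2$ and $t\simeq\delta_1$, Eq. (6) follows.

As a check on Eq. (A2), the constant term is $(k_F^2\sin^2\delta/\pi^2m_B)\,L$ to logarithmic accuracy. This is the recoil energy obtained in Ref. [11] from the mass-gap theory and followed by the Monte Carlo data there.

## APPENDIX B: PROOF OF THE THEOREM

By Eq. (8) it suffices to treat $h>\max(0,t)$.

### 1. Equations along a path

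The Feynman-Kac formula gives
$$G_{B,M}(\mathbf P,\beta)=\mathbb E\left[e^{-i\mathbf P\cdot[\mathbf R(\beta)-\mathbf R(0)]}\,\mathcal W_{B,M}\right].\tag{B1}$$
The average is over Brownian paths with variance $\tau/m_B$ per component. The weights are $\mathcal W_B=\langle0|U(\beta,0)|0\rangle$ and $\mathcal W_M=\langle0|d\,U(\beta,0)\,d^\dagger|0\rangle$. Here $U$ is the imaginary-time evolution of the fermions along the path, and $|0\rangle$ is the Fermi sea with $d$ empty.

We will show that, for every continuous path,
$$\mathcal W_M>0,\qquad|\mathcal W_B|\le(1+\Gamma\beta)^{-s}\,\mathcal W_M .\tag{B2}$$
Equation (9) then follows from Eq. (B1).

For an operator $O$, write $\langle O\rangle_\tau=\langle0|U(\beta,\tau)\,O\,U(\tau,0)\,d^\dagger|0\rangle$. Define $F=\langle d\rangle_\tau$ and $y_j=-\langle\psi_j\rangle_\tau/\sqrt{\pi\Gamma}$, and let $\mathbf y=(y_1,y_2,y_3)$ and $\varphi=(F,t\mathbf y)$. Then $F(0)=\mathcal W_B$ and $F(\beta)=\mathcal W_M$.

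Commuting $c$ with $H_*$ gives
$$\partial_\tau\langle c\rangle_\tau=-\xi\langle c\rangle_\tau-\sqrt{\Gamma/\pi}\,\sum_ju_j^*\varphi_j .$$
The amplitude $\langle c\rangle_\tau$ vanishes at $\tau=0$ for $\xi>0$, and at $\tau=\beta$ for $\xi<0$. Solving this equation and using the equation of motion of $d$, we find
$$\dot F=\Gamma(hF+y_0),\qquad(y_0,\mathbf y)=A\varphi .\tag{B3}$$
The operator $A$ acts on $L^2([0,\beta];\mathbb C^4)$ and has the kernel
$$A_{ij}(\tau,\tau')=\frac{1-e^{-W|\tau-\tau'|}}{\pi(\tau-\tau')}\int\!\frac{d\hat{\mathbf k}}{4\pi}\,u_i(\tau)\,u_j(\tau')^* .\tag{B4}$$

We need three properties of $A$.

1. It is real and antisymmetric, because $u_j(-\hat{\mathbf k})=u_j(\hat{\mathbf k})^*$.
2. Its kernel has matrix norm at most $1/\pi|\tau-\tau'|$, because the $u_j$ are orthonormal at each time.
3. $\|A\|\le1$. Indeed $A=V^\dagger\mathsf aV$, where $V\varphi=\sum_ju_j^*\varphi_j$ is an isometry and $\mathsf a$ is a convolution in time. The Fourier transform of $\mathsf a$ has modulus $(2/\pi)\arctan(W/|\omega|)\le1$.

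### 2. A weighted estimate

Let $0<s<1/2$, $x=\tau+1/\Gamma$ and $\eta=(\Gamma x)^{-s}$. For any solution of Eq. (B3), denote multiplication by $\eta$ with a hat. Then $(\hat y_0,\hat{\mathbf y})=\hat A\hat\varphi$, with $\hat A=\eta A\eta^{-1}$.

The kernel of $\hat A-A$ is bounded by $|(x'/x)^s-1|/\pi|x-x'|$. A non-negative kernel $K$ on $L^2(0,\infty)$ that is homogeneous of degree $-1$ has norm at most $\int_0^\infty K(1,u)\,u^{-1/2}du$ [19]. Hence
$$\|\hat A-A\|\le\frac1\pi\int_0^\infty\frac{u^s-1}{u-1}\frac{du}{\sqrt u}=\tan\pi s\equiv b .\tag{B5}$$
We take $s$ small enough that $b<1$.

Take the real part of the scalar product of $\hat A\hat\varphi$ with $(0,\hat{\mathbf y})$. The $p$-wave block of $A$ drops out by antisymmetry, so that $\|\hat{\mathbf y}\|\le\|\hat F\|+b\|\hat\varphi\|$. Since $\|\hat\varphi\|\le\|\hat F\|+\|\hat{\mathbf y}\|$, this gives
$$\|\hat{\mathbf y}\|\le\rho\,\|\hat F\|,\qquad\rho=\frac{1+b}{1-b}.\tag{B6}$$
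The scalar product with $\hat\varphi$ gives, again by antisymmetry,
$$\mathrm{Re}\,\langle\hat F,\hat y_0\rangle+t\|\hat{\mathbf y}\|^2\ge-b\,\|\hat\varphi\|^2\ge-b(1+\rho^2)\|\hat F\|^2 .\tag{B7}$$

We now integrate $\partial_\tau|\hat F|^2$, using Eq. (B3) and $\dot\eta/\eta\ge-s\Gamma$. With Eqs. (B6) and (B7), the result is
$$\frac{|\hat F(\beta)|^2-|\hat F(0)|^2}{2\Gamma}\ge\Big[h-s-\rho^2\max(0,t)-b(1+\rho^2)\Big]\|\hat F\|^2 .\tag{B8}$$
As $s\to0$ the bracket tends to $h-\max(0,t)>0$. We fix $s>0$ so that it is positive. Then $|F(0)|\le(1+\Gamma\beta)^{-s}|F(\beta)|$.

### 3. Positivity

By Wick's theorem, $\mathcal W_M=e^{\Gamma h\beta/2}\det_2(1-\mathcal K)$. Here $\mathcal K$ is the integral operator of Eq. (B3) with the condition $F(\beta)=0$, appropriate to an occupied level $d$. Normal ordering removes the first-order trace, which is why the regularized determinant $\det_2$ appears.

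The kernel of $\mathcal K$ is real and bounded, so $\mathcal K$ is Hilbert-Schmidt. The determinant is therefore real and continuous in the couplings, and it vanishes only if $1-\mathcal K$ has a null vector [20].

A null vector is a solution of Eq. (B3) with $F(\beta)=0$. For such a solution Eq. (B8) forces $F=0$, and Eq. (B6) then forces $\mathbf y=0$. Thus $\mathcal W_M$ has no zero in the connected region $\Gamma>0$, $|t|\le1$, $h>\max(0,t)$. It tends to 1 for $t=0$ and $\Gamma\to0$, so it is positive throughout the region. This proves Eq. (B2) and the theorem. ∎

## APPENDIX C: THE CONSTANT $w$

### 1. Zero modes

We close the time interval into a ring of length $\beta\to\infty$. Let $A_{10}$ be the block of $A$ from the $s$ wave to the $p$ waves. Eliminating $y_j$ from Eq. (B3), the weight of a path becomes $\det\mathcal L$, with
$$\mathcal L=\mathcal A-h+t\,A_{10}^TA_{10}+O(t^2),\qquad\mathcal A=\Gamma^{-1}\partial_\tau-A_{00}.\tag{C1}$$
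The eigenvalues of $\mathcal A$ come in pairs $\pm i\lambda$. At $t=0$ the weight is therefore proportional to $\prod(h^2+\lambda^2)>0$.

With $X=h/(h^2-\mathcal A^2)$, one has at $t=0$
$$\partial_h\ln\det\mathcal L=\mathrm{Tr}\,X,\qquad\partial_t\ln\det\mathcal L=-\mathrm{Tr}\,XA_{10}^TA_{10}.\tag{C2}$$
By Eq. (8) and Assumption A, the part of $E_0$ of first order in the couplings is proportional to $-|h-wt|$. Hence $w$ is the ratio of the path averages of the two traces in the limit $h\to0^+$.

In this limit $X$ concentrates on the zero modes $f$ of $\mathcal A$. We may take them real, with $\|f\|=1$. Denoting the average over them by a bar,
$$w=\overline{\|\boldsymbol\chi\|^2},\qquad\boldsymbol\chi=A_{10}f .\tag{C3}$$
The bound $\|A\|\le1$ gives $w\le1$ once more.

For $W,\Gamma\to\infty$, introduce
$$\Phi(\mathbf r,\tau)=\mathrm P\!\!\int\!d\tau'\,\frac{j_0(k_F|\mathbf r-\mathbf R(\tau')|)}{\pi(\tau-\tau')}\,f(\tau').$$
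A zero mode has $\Phi=0$ on the path, and $\boldsymbol\chi=\sqrt3\,\nabla\Phi/k_F$ there.

At frequencies $|\omega|\gg E_R$, the path fluctuation $\delta\mathbf R$ is small and free, with power spectrum $1/m_B\omega^2$ per component. We linearize in $\delta\mathbf R$ and let $\mathsf H$ denote the Hilbert transform in time. Up to terms of relative order $\sqrt{E_R/|\omega|}$,
$$\mathsf H\,\delta f=-\frac{k_F}{\sqrt3}\,\boldsymbol\chi\cdot\delta\mathbf R,\qquad\delta\chi_\alpha=\frac{\sqrt3}{k_F}\,(\delta\mathbf R\cdot\nabla)\,\partial_\alpha\Phi+\frac{k_F}{\sqrt3}\,f\,\mathsf H\,\delta R_\alpha .\tag{C4}$$

The two terms of $\delta\chi_\alpha$ are in quadrature, so their power spectra add. The second term alone contributes $2E_R/\omega^2$. The power spectrum of $\boldsymbol\chi$ is non-negative and integrates to $w$. Since it has this nonzero tail, $w>0$.

For orientation, $w$ can be evaluated for $D\to\infty$. There the path is free, $j_0$ is replaced by $e^{-E_R|\tau-\tau'|}$, and $f$ is constant. Equation (C3) gives
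$$w=\frac4{\pi^2}\int_0^\infty\!\!\int_0^\infty\!dx\,dy\;\frac{\min(x,y)}{xy}\,e^{-x-y}=\frac{8\ln2}{\pi^2}\simeq0.56 .\tag{C5}$$
Used as an estimate for $D=3$, this value makes the coefficient in Eq. (12) about 1.01.

### 2. Second derivation of the coefficient

Integrating out the fermions in Eq. (2) gives the weight $\det(v_0^{-1}-G_F^0)$, with the free propagator evaluated along the path. Let $r=|\mathbf R(\tau)-\mathbf R(\tau')|$ and $\sigma=\tau-\tau'$. For $E_F|\sigma|\gg1$, expanding $N(k)j_0(kr)$ about $k_F$ yields
$$\frac{G_F^0}{\pi N(k_F)}\simeq-\frac{j_0(k_Fr)}{\pi\sigma}+B,\qquad B=-\frac{\cos k_Fr}{2\pi E_F\,\sigma^2}.\tag{C6}$$

The operator in the determinant is thus proportional to $-A_{00}-g+B$. The singular kernel $B$ is taken as a finite part, and times $|\sigma|\lesssim1/E_F$ shift $g$ only by $O(\gamma)$.

Since $B$ is symmetric, it plays the role of $tA_{10}^TA_{10}$ in Eq. (C1). Therefore $g_c=\overline{\langle f,Bf\rangle}+O(\gamma)$, where
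$$\langle f,Bf\rangle=\frac1{2\pi E_F}\iint\frac{d\tau\,d\tau'}{\sigma^2}\Big\{\tfrac12[f(\tau)-f(\tau')]^2+f(\tau)f(\tau')\,(1-\cos k_Fr)\Big\}.\tag{C7}$$

In the range $1/E_F\ll|\sigma|\ll1/E_R$, the factor $1-\cos k_Fr$ averages to $3E_R|\sigma|$. By Eq. (C4), $[f(\tau)-f(\tau')]^2$ averages to $\tfrac23E_R|\sigma|\,|\boldsymbol\chi|^2$. The integral over $\sigma$ is then logarithmic, and longer times contribute $O(\gamma)$. We obtain
$$g_c=\frac{E_R}{2\pi E_F}\,2L\left(\frac w3+3\right)+O(\gamma),$$
in agreement with Eq. (12).
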